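\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=0.5em,topsep=0.5em}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{nashconjecture}{Nash blowup conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Aaff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Nash Blowups up to Homeomorphism]{The Nash Blowup Conjecture\\Holds up to Homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Iterated Nash blowups need not resolve singularities, even isolated ones. We prove that, in characteristic zero, every quasi-projective variety $X$ has a finite bijective birational image whose Nash blowup is smooth. More precisely, every projective birational modification of $X$ is the Nash blowup of such an image. In positive characteristic the latter statement holds after normalization. We also prove that normalized Nash blowups resolve $X$ itself, in characteristic zero, when a reductive group acts on it with complexity plus rank at most two.
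\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

We work over an algebraically closed field $k$, and varieties are irreducible. Let $X\subset\Aaff_k^m$ have dimension $d$. Taking tangent spaces defines a rational map from $X$ to the Grassmannian $\operatorname{Gr}(d,m)$, and the closure of its graph is the \emph{Nash blowup} $\nu:\Nash(X)\to X$. It does not depend on the embedding, so it is defined for all varieties. Its normalization is the \emph{normalized Nash blowup}. Both operations leave the smooth locus unchanged. The following statement goes back to Semple and Nash~\cite{semple,spivakovsky}.

\begin{nashconjecture}
In characteristic zero, every variety becomes smooth after finitely many Nash blowups.
\end{nashconjecture}

The conjecture holds for curves by Nobile~\cite{nobile}. Its normalized form holds for complex surfaces by Spivakovsky~\cite{spivakovsky}, who built on work of Gonz\'alez-Sprinberg and Hironaka. In higher dimension, the positive results known to us concern either one valuation at a time~\cite{hironaka-nash,gonzalez-teissier} or special families. These include generic determinantal varieties~\cite{egz}, toric varieties of essential dimension two~\cite{grigoriev-milman}, and certain toric varieties resolved in one step~\cite{characteristic-free}.

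In general the conjecture is false. Castillo, Duarte, Leyton-\'Alvarez, and Liendo found toric counterexamples to both forms in dimension four~\cite{counterexamples}, and to the ordinary form in dimension three~\cite{ordinary3}; see also~\cite{computational,one-step}. Chen and Zuo then found counterexamples with isolated singularities~\cite{chen-zuo}. One of their constructions pinches $\Aaff_k^d$ at the origin so that a given normal toric variety becomes a chart of the Nash blowup. Thus passing to a subring, without changing the topological space, can make Nash's method fail.

We show that a change of this kind can always make the method succeed. A \emph{homeomorphic model} of a variety $X$ is a variety $X'$ together with a finite, birational, bijective morphism $\rho:X\to X'$. The two varieties have the same Zariski topology and the same normalization. If $k=\mathbb C$, they also have the same Euclidean topology. Our first result prescribes the entire Nash blowup of such a model.

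\begin{theorem}[Prescribed-modification realization]\label{thm:main}
Let $f:Y\to X$ be a projective birational morphism of quasi-projective varieties over $k$. There is a quasi-projective homeomorphic model $\rho:X\to X'$ such that:
\begin{enumerate}
\item if $\operatorname{char}(k)=0$, then $\rho\circ f:Y\to X'$ is the Nash blowup of $X'$;
\item if $\operatorname{char}(k)>0$, then the normalization of $Y$, with its morphism to $X'$, is the normalized Nash blowup of $X'$.
\end{enumerate}
If $X$ is a closed subvariety of a projective space, then $\rho$ can be taken to be a Veronese embedding followed by a linear projection.
\end{theorem}

Neither $X$ nor $Y$ is assumed to be normal. Taking for $f$ a projective resolution, which exists in characteristic zero~\cite{hironaka}, gives the statement in the title.

\begin{corollary}[Resolution by one Nash blowup]\label{cor:resolution}
In characteristic zero, every quasi-projective variety has a homeomorphic model whose Nash blowup is smooth. In positive characteristic, a quasi-projective variety is the target of a projective birational morphism from a smooth variety if and only if it has a homeomorphic model whose normalized Nash blowup is smooth.
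\end{corollary}

In classical terms, every complex projective variety can be re-embedded and then projected bijectively so that the closed graph of its Gauss map is smooth. Every other outcome of the iteration also occurs on the same topological space.

\begin{corollary}[Prescribed number of steps]\label{cor:steps}
Let $X$ be a singular quasi-projective variety in characteristic zero. For every $m\ge1$, it has a homeomorphic model that first becomes smooth after $m$ Nash blowups. If $\dim X\ge3$, it also has a homeomorphic model that never becomes smooth.
\end{corollary}

Our second result does not change the variety. It gives a criterion for termination that can be checked before any blowup is computed.

\begin{theorem}[Resolution under symmetry]\label{thm:symmetry}
Assume $\operatorname{char}(k)=0$. Let a connected reductive group $G$ act on a normal variety $X$, and let $U\subset G$ be a maximal unipotent subgroup. If a general $U$-orbit has codimension at most $2$, then $X$ becomes smooth after finitely many normalized Nash blowups.
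\end{theorem}

This codimension is the sum of the complexity and the rank of the action. The theorem therefore covers all spherical varieties of rank at most two, such as cyclic quotient singularities of any dimension with at most two distinct weights. It also covers every normal threefold with a nontrivial action of $\operatorname{SL}_2$. The bound $2$ cannot be replaced by $4$, by~\cite{counterexamples}.

The closest earlier result to Theorem~\ref{thm:main} is~\cite[Theorem~1]{chen-zuo}. We take two ideas from its proof: keeping $d-1$ coordinates while placing all the data in the last direction, and using $p$-th powers in characteristic $p$. To go beyond monomials we need to integrate finitely many algebraic functions simultaneously (Lemma~\ref{lem:integration}), in the spirit of Hermite reduction and Lagrange's adjoint equation. Rings defined by conditions on differentials, as ours is, appear in the theory of openings of map germs~\cite{ishikawa}. Nash blowups of arbitrary coherent sheaves, studied in~\cite{oneto-zatini}, include all blowups of ideals. In Theorem~\ref{thm:main} the sheaf is required to be the sheaf of differentials.

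Section~\ref{sec:charts} recalls the charts of a Nash blowup. Sections~\ref{sec:construction} and~\ref{sec:verification} construct $X'$ and prove Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:symmetry} proves Theorem~\ref{thm:symmetry}, and Section~\ref{sec:conclusions} states what these results leave unsettled.

\section{Nash charts}\label{sec:charts}

Let $X=\Spec R$ have dimension $d$, with $R=k[f_1,\ldots,f_m]$. The dual of the tautological bundle on the Grassmannian pulls back to a vector bundle $\mathcal E$ of rank $d$ on $\Nash(X)$, the \emph{Nash bundle}. It is the quotient of $\nu^*\Omega_X$ by its torsion, so it is generated by the differentials $df$ with $f\in R$.

\begin{lemma}\label{lem:chart}\leavevmode
\begin{enumerate}
\item Let $z_1,\ldots,z_d$ be a separating transcendence basis of $k(X)$. Then $\Nash(X)$ is the closure of the graph of the rational map to projective space given by the maximal minors of $(\partial f_l/\partial z_i)$.
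\item Let $a_1,\ldots,a_d\in R$, and suppose that the open set on which $da_1,\ldots,da_d$ form a basis of $\mathcal E$ is nonempty. Then the $a_i$ form a separating transcendence basis, and this open set is
\[
\Spec R\bigl[\partial f/\partial a_i: f\in R,\ 1\le i\le d\bigr].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
At a general point, the columns of $(\partial f_l/\partial z_i)$ form a basis of the tangent space, so the minors are its Pl\"ucker coordinates. This proves (1). For (2), include the $a_i$ among the $f_l$. The open set is then the preimage of a standard affine chart of the Grassmannian, whose coordinates pull back to the functions $\partial f_l/\partial a_i$.
\end{proof}

We also use the standard fact that Nash blowup and normalization commute with smooth base change. In particular, algebraic group actions lift to them.

\section{A source for a prescribed modification}\label{sec:construction}

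Let $f:Y\to X$ be as in Theorem~\ref{thm:main}, with $d=\dim X\ge1$. Then $Y$ is the blowup of a nonzero coherent ideal $\mathfrak b\subset\mathcal O_X$~\cite[Theorem~II.7.17]{hartshorne}. Extend $\mathfrak b$ to a projective closure of $X$. A homeomorphic model of the closure restricts to a homeomorphic model of $X$, so we may assume that $X$ is projective.

Write $X=\Proj S$, where $S$ is the homogeneous coordinate ring of a projective embedding. Put $q=1$ if $\operatorname{char}(k)=0$, and $q=p$ if $\operatorname{char}(k)=p>0$.

\subsection{The ideal and the coordinates}

For large $n$, the sheaf $\mathfrak b(n)$ is generated by a subspace $W\subset S_n$. Let $w_1,\ldots,w_s$ be a basis of $S_1W\subset S_{n+1}$. The variety $Y$ is closed in $X\times\PP(W^*)$. By the Segre embedding, $(w_1:\cdots:w_s)$ is therefore a closed embedding of $Y$. Set
\[
I=(w_1^q,\ldots,w_s^q)\subset S,\qquad
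\psi=(w_1^q:\cdots:w_s^q):Y\longrightarrow\PP^{s-1}.
\]
The ideal $I$ generates the invertible ideal $(\mathfrak b\mathcal O_Y)^q$ on $Y$. The morphism $\psi$ is finite, and it is a closed embedding when $q=1$.

Choose general linear forms $x_0,\ldots,x_d\in S_1$. They define a finite morphism $X\to\PP^d$ that is \'etale at a general point. Hence $S$ is finite over $k[x]=k[x_0,\ldots,x_d]$, and the extension of fraction fields is separable. The derivations $\partial/\partial x_i$ extend uniquely to derivations $\partial_i$ of the fraction field of $S$, homogeneous of degree $-1$.

Every nonzero homogeneous ideal of $S$ contains a nonzero homogeneous element of $k[x]$, because $S$ is a domain integral over $k[x]$. Multiplying finitely many such elements, we obtain a nonzero form $\delta\in k[x]$, of degree $e\ge1$, such that
\begin{equation}\label{eq:delta}
\delta\in I,\qquad
\delta\,\partial_i(S)\subset S\quad(0\le i\le d),\qquad
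X\text{ is smooth where }\delta\ne0.
\end{equation}
For the second condition it is enough to clear the denominators of the derivatives of finitely many generators of $S$.

These conditions are preserved by linear changes of $x_0,\ldots,x_d$. After such a change, we may assume $\delta(0,\ldots,0,1)=1$. Set
\[
\Lambda=k[x_0,\ldots,x_{d-1}],\qquad t=x_d.
\]
Then $\delta\in\Lambda[t]$ is monic in $t$.

\subsection{Simultaneous integration}

We want the generators of $I$ to be derivatives with respect to $t$. In general they are not, since algebraic functions have periods. However, multiplying all the generators by one function does not change the blowup, and this is enough to remove the obstruction. The multiplier must be monic so that $\rho$ will be finite.

\begin{lemma}\label{lem:integration}
There are a form $g\in\Lambda[t]$, monic in $t$, and homogeneous elements $v_1,\ldots,v_s\in S$ such that
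\begin{equation}\label{eq:primitives}
\partial_dv_j=g\,w_j^q,\qquad \partial_iv_j\in S\quad(0\le i<d,\ 1\le j\le s).
\end{equation}
\end{lemma}
\begin{proof}
In characteristic $p>0$, take $g=1$ and $v_j=tw_j^p$.

Assume $\operatorname{char}(k)=0$. By~\eqref{eq:delta}, we have $\partial_i(\delta S)\subset S$ for every $i$. Thus
\[
D:S\longrightarrow S,\qquad D(u)=\partial_d(\delta u),
\]
is a $\Lambda$-linear map of degree $e-1$. We first show that the graded $\Lambda$-module $M=S/D(S)$ is finitely generated.

Let $\overline S=S/(x_0,\ldots,x_{d-1})S$, and let $\overline D$ be the induced map on $\overline S$. By the graded Nakayama lemma, it suffices to show that $\overline D$ has finite-dimensional cokernel. Since $\overline S$ is a finitely generated graded $k[t]$-module, there is an $n_0$ such that multiplication by $t$ is a bijection $\overline S_n\to\overline S_{n+1}$ for all $n\ge n_0$. Hence there is an endomorphism $\Theta$ of the finite-dimensional space $\overline S_{n_0}$ with
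\[
\overline D(u)=t^{e-1}\Theta(u)\qquad(u\in\overline S_{n_0}).
\]
The Leibniz rule gives $D(t^ru)=t^rD(u)+rt^{r-1}\delta u$, and $\delta$ has image $t^e$ in $\overline S$. Therefore
\[
\overline D(t^ru)=t^{r+e-1}(\Theta+r)(u)\qquad(u\in\overline S_{n_0},\ r\ge1).
\]
In characteristic zero, $\Theta+r$ is invertible for all large integers $r$. So $\overline D$ is surjective in all large degrees, and $M$ is finitely generated.

Now let $\xi_r\in M^s$ be the class of $(t^rw_1,\ldots,t^rw_s)$, for $r\ge0$. Since $M^s$ is Noetherian, there is a relation
\[
\xi_m=\sum_{r<m}\lambda_r\xi_r,\qquad\lambda_r\in\Lambda.
\]
The $w_j$ all have the same degree, so we may take $\lambda_r$ homogeneous of degree $m-r$. Put $g=t^m-\sum_{r<m}\lambda_rt^r$. Then $gw_j=D(u_j)$ for some homogeneous $u_j\in S$, and the elements $v_j=\delta u_j$ satisfy~\eqref{eq:primitives}.
\end{proof}

\subsection{The subring}

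With $g$ as in Lemma~\ref{lem:integration}, define
\begin{equation}\label{eq:subring}
A=\bigl\{v\in S:\ \partial_iv\in S\ \text{ for }0\le i<d,\quad \partial_dv\in gI\bigr\},
\qquad X'=\Proj A.
\end{equation}
By the Leibniz rule, $A$ is a graded subring of $S$. It contains $\Lambda$ and $v_1,\ldots,v_s$.

Set $c=(g\delta)^2$. This is a form of positive degree, monic in $t$. For $u\in S$ and $0\le i\le d$, condition~\eqref{eq:delta} gives
\[
\partial_i(cu)=2g\delta\,\partial_i(g\delta)\,u+g^2\delta\,(\delta\,\partial_iu)\in g\delta S\subset gI.
\]
Consequently,
\begin{equation}\label{eq:conductor}
cS\subset A.
\end{equation}

\section{Proof of the prescribed-modification theorem}\label{sec:verification}

We show that $X'$ is a homeomorphic model of $X$, and then compute its Nash blowup.

\subsection{A homeomorphic model}

\begin{enumerate}
\item \textbf{Finiteness and birationality.} Since $c$ is monic, $S$ is finite over the Noetherian subring $\Lambda[c]\subset A$. Hence $A$ is a finitely generated $k$-algebra, and $S$ is finite over $A$. The inclusion defines a finite surjective morphism $\rho:X\to X'$ of projective varieties. By~\eqref{eq:conductor}, we have $A[1/c]=S[1/c]$, so $\rho$ is an isomorphism where $c\ne0$.

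For sufficiently divisible $n$, the space $A_n$ embeds $X'$. The inclusion $A_n\subset S_n$ then exhibits $\rho$ as the $n$-th Veronese embedding followed by a linear projection.

\item \textbf{The subring as a kernel.} Consider the $S$-module
\[
Q=(\delta^{-1}S/S)^{\oplus d}\oplus(\delta^{-1}S/gI)
\]
and the derivation
\[
\Psi:S\longrightarrow Q,\qquad \Psi(v)=(\partial_0v,\ldots,\partial_{d-1}v,\partial_dv).
\]
It is well defined by~\eqref{eq:delta}, and its kernel is $A$. Since $\Lambda\subset A$, it is $\Lambda$-linear. The module $Q$ is finite over $S$ and is annihilated by $c$. As $S/cS$ is finite over $\Lambda$, so is $Q$.

\item \textbf{Bijectivity.} Let $y\ne y'$ be closed points of $\Spec S$. We find an element of $A$ that separates them. If $c$ is nonzero at one of them, an element of $cS$ does so. If their images in $\Spec\Lambda$ differ, an element of $\Lambda$ does so. We may therefore assume that $c$ vanishes at both points and that both lie over the same maximal ideal $\mathfrak n\subset\Lambda$.

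By the Artin--Rees lemma for $\Psi(S)\subset Q$, there is an $N\ge1$ with
\begin{equation}\label{eq:artin-rees}
\mathfrak n^NQ\cap\Psi(S)\subset\mathfrak n\Psi(S)=\Psi(\mathfrak nS).
\end{equation}
The ring $S/(cS+\mathfrak n^NS)$ is Artinian, and $y,y'$ are two of its points. Choose $\epsilon\in S$ lifting an idempotent of this ring with $\epsilon(y)=1$ and $\epsilon(y')=0$. Since $\Psi(cS)=0$,
\[
(2\epsilon-1)\Psi(\epsilon)=\Psi(\epsilon^2-\epsilon)\in\mathfrak n^NQ.
\]
The element $(2\epsilon-1)^2=1+4(\epsilon^2-\epsilon)$ acts as the identity on $Q/\mathfrak n^NQ$. Hence $\Psi(\epsilon)\in\mathfrak n^NQ$. By~\eqref{eq:artin-rees}, we have $\Psi(\epsilon)=\Psi(u)$ for some $u\in\mathfrak nS$. Then $\epsilon-u$ belongs to $A$ and takes the values $1$ and $0$ at $y$ and $y'$.

Thus $\Spec S\to\Spec A$ is bijective on closed points. It commutes with scaling, so $\rho$ is bijective on closed points as well. Since $k$ is algebraically closed, $\rho$ is bijective.
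\end{enumerate}

\subsection{Recovering the prescribed modification}

Because $c$ is monic, $X'$ is covered by the open sets $\{c\ne0\}$ and $\{x_i\ne0\}$ for $0\le i<d$. Over each of them we show that the birational map $Y\dashrightarrow\Nash(X')$ is a finite morphism, and an isomorphism if $q=1$. This implies both assertions of Theorem~\ref{thm:main}.

\begin{enumerate}
\item \textbf{The open set $c\ne0$.} Here $\rho$ is an isomorphism. By~\eqref{eq:delta}, the variety $X$ is smooth and $\mathfrak b$ is the unit ideal on this set. So $Y$ and $\Nash(X')$ both coincide with $X'$ there.

\item \textbf{The Jacobian minors.} The remaining open sets are treated alike, so consider $X'_0=\{x_0\ne0\}$. Let $X_0=\Spec R$ and $Y_0$ be its preimages in $X$ and $Y$. For homogeneous $u$, write $\widetilde u=u/x_0^{\deg u}$. The functions $z_i=\widetilde x_i$, for $1\le i\le d$, form a separating transcendence basis, and
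\[
\partial\widetilde u/\partial z_i=\widetilde{\partial_iu}.
\]
Choose homogeneous generators $f_l$ of $A$ that include $x_1,\ldots,x_{d-1}$ and $v_1,\ldots,v_s$. The functions $\widetilde f_l$ generate the coordinate ring of $X'_0$.

By~\eqref{eq:subring}, the matrix $(\partial\widetilde f_l/\partial z_i)$ has entries in $R$. The entries of its last column lie in $\widetilde g\,\widetilde I$, where $\widetilde I=(\widetilde w_1^{\,q},\ldots,\widetilde w_s^{\,q})\subset R$. Hence every maximal minor lies in $\widetilde g\,\widetilde I$. By~\eqref{eq:primitives}, the minor with rows $z_1,\ldots,z_{d-1},\widetilde v_j$ equals $\widetilde g\,\widetilde w_j^{\,q}$. After division by $\widetilde g$, the minors therefore form a list
\begin{equation}\label{eq:minors}
\widetilde w_1^{\,q},\ldots,\widetilde w_s^{\,q},\ \mu_1,\ldots,\mu_r,
\qquad\mu_1,\ldots,\mu_r\in\widetilde I.
\end{equation}

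\item \textbf{Identification of the graph.} The ideal $\widetilde I\mathcal O_{Y_0}$ is invertible, so~\eqref{eq:minors} defines a morphism
\[
\varphi:Y_0\longrightarrow X'_0\times\PP^{s+r-1}.
\]
It is proper because $Y_0$ is proper over $X'_0$. By Lemma~\ref{lem:chart}(1), its image is $\Nash(X'_0)$.

The first $s$ homogeneous coordinates have no common zero on this image, and projection to them recovers $\psi|_{Y_0}$. Since $\psi$ is finite, $\varphi$ has finite fibers and is therefore finite. If $q=1$, then $\psi|_{Y_0}$ is an immersion. In that case $\varphi$ is a proper immersion, hence an isomorphism onto $\Nash(X'_0)$.
\end{enumerate}

This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:resolution}]
If $Y\to X$ is projective and birational with $Y$ smooth, apply Theorem~\ref{thm:main}. Conversely, the normalized Nash blowup of a homeomorphic model $X'$ factors through the normalization of $X'$, and hence through $X$. The resulting morphism to $X$ is projective and birational.
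\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steps}]
Every homeomorphic model of $X$ is singular, since a finite birational morphism onto a smooth variety is an isomorphism. Theorem~\ref{thm:main}, applied to a resolution, gives a model $X^{(1)}$ with smooth Nash blowup. Applied to the identity of $X^{(m)}$, it gives a model $X^{(m+1)}$ with $\Nash(X^{(m+1)})=X^{(m)}$. Thus $X^{(m)}$ needs exactly $m$ steps.

Let $d=\dim X\ge3$. By~\cite{ordinary3}, the singular toric threefold $Z$ whose semigroup is generated by
\[
e_1,\quad e_2,\quad e_3,\quad(-2,-1,2),\quad(1,-1,1),\quad(2,-2,1)
\]
is a chart of its own second Nash blowup. The product $Z\times\Aaff^{d-3}$ is the first standard chart of the blowup $Y_*\to\Aaff^d$ of
\[
(y_1^2y_2^2,\ y_2y_3^2,\ y_1^3y_2y_3,\ y_1^4y_3).
\]
Every Nash iterate of $Y_*$ is therefore singular. The image of its singular locus in $\Aaff^d$ is closed and torus-invariant, so it contains the origin.

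Pull this ideal back by \'etale coordinates at a smooth point of $X$, extend it to $X$, and let $Y$ be its blowup. Every Nash iterate of $Y$ is singular. Theorem~\ref{thm:main} gives a homeomorphic model of $X$ whose Nash blowup is $Y$.
\end{proof}

\begin{remark}\label{rem:divisor}
In Theorem~\ref{thm:main} one cannot require $\rho$ to be an isomorphism outside a subset of codimension two. Let $Y\to X$ be a small resolution of the three-dimensional quadric cone. For such a $\rho$, the Nash bundle on $Y=\Nash(X')$ would agree with $\Omega_Y$ in codimension one. Its determinant would then be $\omega_Y$, which has degree zero on the exceptional curve. But the determinant of the Nash bundle is ample on the fibers of $\nu$.
\end{remark}

\begin{remark}
Normalization cannot be omitted in characteristic two. Let $X=\Spec k[z^2,z^3]$. Every derivative in $k(z)$ is a square, and every square regular at $z=0$ lies in the local ring of the cusp. By Lemma~\ref{lem:chart}(2), for any homeomorphic model $X'$, the local ring of $\Nash(X')$ at $z=0$ is contained in that of the cusp. So $\Nash(X')$ is singular.
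\end{remark}

\section{Normal varieties with a reductive group action}\label{sec:symmetry}

Assume $\operatorname{char}(k)=0$. We reduce Theorem~\ref{thm:symmetry} to two cases: surfaces, and fixed points of a semisimple group with few invariants. In the second case, the Jacobians between successive charts lie in a field of transcendence degree at most one, and a discrete valuation bounds them. This can be compared with Hironaka's uniformization of divisorial valuations~\cite{hironaka-nash}.

\subsection{A smoothness criterion}

The next lemma is a form of the Taylor expansion argument of Zariski and Lipman~\cite{lipman}.

\begin{lemma}\label{lem:taylor}
Let $\Spec R$ be a normal variety with function field $K$, and let $\mathfrak s\subset R$ be the ideal of its singular locus. Let $a_1,\ldots,a_d\in R$ be a transcendence basis. If a ring $O$ with $R\subset O\subset K$ is stable under all $\partial/\partial a_i$, then $\mathfrak sO=O$.
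\end{lemma}
\begin{proof}
Otherwise there is a $k$-homomorphism $\phi:O\to\kappa$ to an algebraically closed field with $\phi(\mathfrak s)=0$. It defines a singular closed point of the normal variety $\Spec(R\otimes_k\kappa)$. The completed local ring $\widehat R$ at this point is a domain of dimension $d$, by analytic irreducibility of normal varieties. The Taylor homomorphism
\[
O\longrightarrow\kappa[[\varepsilon_1,\ldots,\varepsilon_d]],\qquad
u\longmapsto\sum_\alpha\phi\Bigl(\frac{\partial^{|\alpha|}u}{\partial a^\alpha}\Bigr)\frac{\varepsilon^\alpha}{\alpha!},
\]
sends $a_i$ to $\phi(a_i)+\varepsilon_i$. It therefore induces a surjection $\widehat R\to\kappa[[\varepsilon_1,\ldots,\varepsilon_d]]$. Comparing dimensions shows that this is an isomorphism, which contradicts singularity.
\end{proof}

\subsection{Fixed points of a semisimple group}

\begin{proposition}\label{prop:fixed}
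Let a connected semisimple group $H$ act on a normal affine variety $Z=Z_0$ with function field $K$, and assume $\trdeg_kK^H\le1$. Let $Z_{n+1}$ be the normalized Nash blowup of $Z_n$. Then there is no infinite sequence of $H$-fixed singular closed points $x_n\in Z_n$ with $x_{n+1}$ mapping to $x_n$.
\end{proposition}
\begin{proof}
Suppose that such a sequence exists, and let $d=\dim Z$.

\begin{enumerate}
\item \textbf{Equivariant charts.} Start with $R_0=k[Z]$. Suppose that $\Spec R_n\subset Z_n$ is an $H$-stable affine neighborhood of $x_n$. The map $u\mapsto du$ from $R_n$ to the fiber of the Nash bundle at $x_{n+1}$ is surjective and $H$-equivariant. By complete reducibility, some $H$-submodule of $R_n$ maps isomorphically onto this fiber. Let $a^n_1,\ldots,a^n_d$ be a basis of that submodule, and let $R_{n+1}$ be the normalization of
\[
R_n[\partial u/\partial a^n_i:u\in R_n,\ 1\le i\le d].
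\]
By Lemma~\ref{lem:chart}(2), $\Spec R_{n+1}$ is an $H$-stable affine neighborhood of $x_{n+1}$.

Put $O=\bigcup_nR_n$, and let $\mathfrak m\subset O$ be the union of the maximal ideals of the $x_n$. Since $H$ has no nontrivial characters, the forms $\omega_n=da^n_1\wedge\cdots\wedge da^n_d$ are invariant. Hence
\[
J_n=\omega_n/\omega_{n+1}=\det(\partial a^n_i/\partial a^{n+1}_j)\in O^H\setminus\{0\}.
\]

\item \textbf{Inverting the Jacobians.} Let $\Sigma\subset O\setminus\{0\}$ be a multiplicative set containing $J_n$ for all $n\ge m$. For $n\ge m$, the matrix $(\partial a^m_i/\partial a^n_j)$ has entries in $O$ and determinant $J_m\cdots J_{n-1}$. By the chain rule, each $\partial/\partial a^m_i$ is a $\Sigma^{-1}O$-linear combination of the $\partial/\partial a^n_j$. So it maps every $R_n$ into $\Sigma^{-1}O$, and therefore preserves $\Sigma^{-1}O$. Lemma~\ref{lem:taylor} gives
\begin{equation}\label{eq:meets}
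\mathfrak s_mO\cap\Sigma\ne\varnothing,
\end{equation}
where $\mathfrak s_m\subset R_m$ is the ideal of the singular locus.

Since $x_m$ is singular, \eqref{eq:meets} fails for $\Sigma=O\setminus\mathfrak m$. Thus infinitely many $J_n$ lie in $\mathfrak m$.

On the other hand, \eqref{eq:meets} applies with $m=0$ to $\Sigma=O^H\setminus\{0\}$. It gives a nonzero invariant $h\in\mathfrak s_0O$. Fix an index $m$ with $h\in\mathfrak s_0R_m$. Then $\Spec R_m[1/h]$ lies over the smooth locus of $Z$, so it is smooth.

\item \textbf{Lifting vector fields.} Let $\theta$ be a derivation of $R_n$. The identity
\[
\theta\Bigl(\frac{\partial u}{\partial a^n_i}\Bigr)
=\frac{\partial(\theta u)}{\partial a^n_i}
-\sum_j\frac{\partial(\theta a^n_j)}{\partial a^n_i}\,\frac{\partial u}{\partial a^n_j}
\]
shows that $\theta$ preserves the ring of the Nash chart. By Seidenberg's theorem~\cite{seidenberg}, a derivation of a Noetherian domain containing $\mathbb Q$ preserves its normalization. Hence every derivation of $R_m$ preserves $R_n$ for all $n\ge m$. For derivations $\theta_1,\ldots,\theta_d$ of $R_m$, it follows that
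\begin{equation}\label{eq:divisible}
\omega_m(\theta_1,\ldots,\theta_d)=J_m\cdots J_{n-1}\det(\theta_ia^n_j)\in J_m\cdots J_{n-1}\,O.
\end{equation}

\item \textbf{Bounding the Jacobians.} The variety $\Spec R_{m+1}[1/h]$ is an open subset of the smooth variety $\Spec R_m[1/h]$. On it, $\omega_m$ has no zeros, and the derivations of $R_m$ span every tangent space. By the Nullstellensatz, the left-hand sides of~\eqref{eq:divisible} generate an ideal of $R_{m+1}$ containing a power $h^r$. Therefore
\[
h^r\in J_m\cdots J_{n-1}\,O\qquad\text{for all }n>m.
\]
Choose a valuation $v$ of $K$ dominating $O_{\mathfrak m}$. Then $r\,v(h)\ge\sum_{i=m}^{n-1}v(J_i)$ for all $n$. All the summands are nonnegative, and infinitely many are positive. But $h$ and the $J_i$ lie in $K^H$, a finitely generated field of transcendence degree at most one. The value group of $v$ on $K^H$ is thus $0$ or $\mathbb Z$, and we have a contradiction.\qedhere
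\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symmetry}}

By Sumihiro's theorem~\cite{sumihiro}, $X$ is covered by finitely many $G$-stable open sets that embed equivariantly in projective spaces. Passing to the normalizations of their closures, we may assume that $X$ is projective. Let $X_n$ be its $n$-th normalized Nash blowup, and suppose that every $X_n$ is singular.

Fix a Borel subgroup $B\subset G$. By the Borel fixed point theorem, the set $F_n$ of $B$-fixed singular points of $X_n$ is nonempty and closed. The morphism $X_{n+1}\to X_n$ maps $F_{n+1}$ into $F_n$. For each $n$, the images in $F_n$ of the sets $F_N$ with $N\ge n$ form a descending chain of nonempty closed sets, which stabilizes. The stable images map onto one another, so we can choose compatible closed points $x_n\in F_n$. Their stabilizers form a descending chain of parabolic subgroups. After discarding finitely many terms, we may assume that they all equal $P$.

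Let $P^-$ be an opposite parabolic subgroup, with unipotent radical $P_u^-$, and let $L=P\cap P^-$. The local structure theorem~\cite[Th\'eor\`eme~1.4]{blv} gives a locally closed affine $L$-stable subvariety $Z\ni x_0$ such that the action map
\[
P_u^-\times Z\longrightarrow X_0
\]
is an open immersion. In particular, $Z$ is normal. Over this open set, $X_n$ equals $P_u^-\times Z_n$, where $Z_n$ is the $n$-th normalized Nash blowup of $Z$. Each $x_n$ is thus an $L$-fixed singular point of $Z_n$.

Put $H=[L,L]$ and $K=k(Z)$, and let $U_H$ be a maximal unipotent subgroup of $H$. Then $P_u^-U_H$ is a maximal unipotent subgroup of $G$, and its field of invariants in $k(X)$ is $K^{U_H}$. The transcendence degree of a field of invariants is the codimension of a general orbit, so
\[
\trdeg_kK^{U_H}\le2.
\]

If $H$ acts trivially on $Z$, then $\dim Z\le2$. Normal curves are smooth, and finitely many normalized Nash blowups resolve a surface, by~\cite{spivakovsky} and the Lefschetz principle. This is a contradiction.

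If $H$ acts nontrivially, then $k[Z]$ contains a highest weight vector of nonzero weight for $H$. It lies in $K^{U_H}$, and it is transcendental over $K^H$ because its $H$-orbit is infinite. Hence $\trdeg_kK^H\le1$, and the points $x_n$ contradict Proposition~\ref{prop:fixed}.\qed

\section{Conclusions and remaining questions}\label{sec:conclusions}

In characteristic zero, Theorem~\ref{thm:main} shows that neither the topology nor the normalization of a quasi-projective variety can obstruct resolution by Nash blowups. Each of the counterexamples in~\cite{counterexamples,ordinary3,chen-zuo} has a homeomorphic model that is resolved in one step, and any projective resolution can be obtained in this way. Theorem~\ref{thm:symmetry} gives a class of normal varieties, of unbounded dimension, for which the normalized iteration needs no change of model.

The model $X'$ is built from the ideal $\mathfrak b$. Corollary~\ref{cor:resolution} therefore uses Hironaka's theorem and does not give a new proof of it, nor does it produce new resolutions in positive characteristic. Can a suitable model be found without knowing a resolution in advance? Remark~\ref{rem:divisor} suggests a second question: if the resolution is not prescribed, can $\rho$ be chosen to be an isomorphism on the smooth locus of $X$?

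Finally, we do not settle the low-dimensional questions of~\cite[Sections~4.1 and~4.2]{computational}. In particular, Theorem~\ref{thm:symmetry} stops short of spherical varieties of rank three, a class that contains all normal toric threefolds.

\begin{thebibliography}{99}

\bibitem{blv}
M. Brion, D. Luna, and Th. Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem{counterexamples}
F. Castillo, D. Duarte, M. Leyton-\'Alvarez, and A. Liendo, \emph{Nash blowup fails to resolve singularities in dimensions four and higher}, Ann. of Math. (2) \textbf{203} (2026), 677--694.

\bibitem{characteristic-free}
F. Castillo, D. Duarte, M. Leyton-\'Alvarez, and A. Liendo, \emph{Characteristic-free normalized Nash blowup of toric varieties}, arXiv:2501.09811.

\bibitem{ordinary3}
F. Castillo, D. Duarte, M. Leyton-\'Alvarez, and A. Liendo, \emph{Non-normalized Nash blowup fails to resolve singularities in dimension three}, arXiv:2511.01772.

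\bibitem{computational}
F. Castillo, D. Duarte, M. Leyton-\'Alvarez, and A. Liendo, \emph{On a computational approach to the Nash blowup problem}, arXiv:2511.17862.

\bibitem{chen-zuo}
T. Chen and H. Zuo, \emph{Isolated singularities not resolved by iterated Nash blowups}, arXiv preprint, November 2026.

\bibitem{egz}
W. Ebeling and S. M. Gusein-Zade, \emph{On the indices of 1-forms on determinantal singularities}, Tr. Mat. Inst. Steklova \textbf{267} (2009), 119--131.

\bibitem{gonzalez-teissier}
P. D. Gonz\'alez P\'erez and B. Teissier, \emph{Toric geometry and the Semple--Nash modification}, RACSAM \textbf{108} (2014), 1--48.

\bibitem{grigoriev-milman}
D. Grigoriev and P. D. Milman, \emph{Nash resolution for binomial varieties as Euclidean division. A priori termination bound, polynomial complexity in essential dimension 2}, Adv. Math. \textbf{231} (2012), 3389--3428.

\bibitem{hartshorne}
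R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{hironaka}
H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem{hironaka-nash}
H. Hironaka, \emph{On Nash blowing-up}, in Arithmetic and Geometry, Vol. II, Progr. Math. 36, Birkh\"auser, 1983, 103--111.

\bibitem{ishikawa}
G. Ishikawa, \emph{Openings of differentiable map-germs and unfoldings}, in Topics on Real and Complex Singularities, World Scientific, 2014.

\bibitem{one-step}
A. Liendo, A. J. Palomino, and G. Rodr\'iguez, \emph{A one-step counterexample to the normalized Nash blowup conjecture}, arXiv:2604.07519.

\bibitem{lipman}
J. Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. \textbf{87} (1965), 874--898.

\bibitem{nobile}
A. Nobile, \emph{Some properties of the Nash blowing-up}, Pacific J. Math. \textbf{60} (1975), 297--305.

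\bibitem{oneto-zatini}
A. Oneto and E. Zatini, \emph{Remarks on Nash blowing-up}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{49} (1991), 71--82.

\bibitem{seidenberg}
A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem{semple}
J. G. Semple, \emph{Some investigations in the geometry of curve and surface elements}, Proc. London Math. Soc. (3) \textbf{4} (1954), 24--49.

\bibitem{spivakovsky}
M. Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. (2) \textbf{131} (1990), 411--491.

\bibitem{sumihiro}
H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\end{thebibliography}

\end{document}
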